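\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Top}{Top}

\begin{document}

\title[Parabolic BAUP, BWGL and corona decompositions]{A Short Proof of the Equivalence of Parabolic BAUP, BWGL and Corona Decompositions}
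\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman, Hyde and Mourgoglou showed that a parabolic Ahlfors regular set is bilaterally approximated by unions of planes (BAUP) if and only if it satisfies the bilateral weak geometric lemma (BWGL), if and only if it has unilateral or bilateral corona decompositions by $\Lip(1,1/2)$ graphs. We give a short, self-contained proof. It goes from the BAUP to a bilateral corona decomposition in one step, by showing that each loss of flatness increases the area of a packing by a fixed factor. It uses no Reifenberg parametrization, topology or compactness argument, and it works in Euclidean space as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subset of parabolic space is LG-rectifiable, in the sense of Mattila \cite{Mat22}, if almost all of it lies on countably many parabolic Lipschitz graphs whose constants can be taken as small as one likes. Merlo, Mourgoglou and Puliatti \cite{MMP22} proved a parabolic form of the Marstrand--Mattila criterion \cite{Mar61,Mat75}, which deduces rectifiability from bilateral approximation by planes that may turn as the scale changes. Hoffman, Hyde and Mourgoglou \cite{HHM26} recently found the quantitative counterpart of these results. The purpose of this paper is to give a short proof of their theorem.

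The conditions involved go back to David and Semmes \cite{DS91,DS93}, and are defined in Section \ref{s:prelims}. Each allows an exceptional family of dyadic cubes, subject to a Carleson packing condition. The BWGL says that near every other cube the set is bilaterally close to a plane containing the time direction. The BAUP says the same with a union of such planes. A corona decomposition groups the remaining cubes into trees, whose tops also pack, so that a single graph of small Lipschitz constant approximates the set throughout each tree. It is bilateral if the set approximates the graph in return.

\begin{theorem}[{\cite[Theorem 1.1]{HHM26}}]\label{t:main}
For $1\le n\le d-1$ and a parabolic Ahlfors $(n+2)$-regular set $E\subseteq\R^{d+1}$, each of the following properties implies the other three:
\begin{enumerate}
\item $E$ has a corona decomposition by $\Lip(1,1/2)$ graphs;
\item $E$ has a bilateral corona decomposition by $\Lip(1,1/2)$ graphs;
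\item the \emph{BWGL} holds for $E$;
\item the \emph{BAUP} holds for $E$.
\end{enumerate}
\end{theorem}

The Euclidean versions of these properties characterize uniform rectifiability, and the BAUP criterion is one of the longest arguments in \cite{DS93}. Tolsa \cite{Tol25} found a short route to the BWGL in codimension one when the planes are parallel and the Riesz transform is bounded. In parabolic space the four properties are weaker than uniform rectifiability in the sense of Hofmann, Lewis and Nystr\"om \cite{HLN04}; see \cite{BHHLN22}. Square function estimates are therefore not available.

The only previous proof of Theorem \ref{t:main} that we know is the one in \cite{HHM26}. It starts with a parabolic version of the Reifenberg theorem of David and Toro \cite{DT12}. This is used once, together with Schul's cubes and compactness arguments, to pass from the BAUP to the BWGL. It is used again, following \cite{BHS23}, to pass from the BWGL to a corona decomposition by Reifenberg flat sets. These sets are then approximated by graphs with large constant, and those by graphs with small constant, using the construction of \cite{BHHLN23}. The return to the BWGL rests on a stability theorem for coronizations.

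We prove instead the single cycle
\begin{equation}\label{e:cycle}
\begin{gathered}
\text{BAUP}\implies\text{corona by planes}\implies\text{bilateral corona}\\
\implies\text{corona}\implies\text{BWGL}\implies\text{BAUP}.
\end{gathered}
\end{equation}
The first implication is the main one. Take a ball in which $E$ nearly contains a plane $P$. Subdivide the dyadic cubes \emph{of $P$}, following $E$ above them, and stop the first time $E$ leaves a thin slab parallel to $P$. One generation earlier $E$ was still in such a slab, so all the planes that the BAUP provides there are nearly parallel to $P$. They therefore cross the whole column above the stopped cube. Since $E$ has left the slab, either one of them is tilted or two of them are apart. In both cases the column holds more area than its base, by a fixed factor. Columns are disjoint and their bases tile, so these gains add up without any approximating surface. Ahlfors regularity allows only boundedly many successive gains, and this gives the packing condition.

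Several ingredients are borrowed. That a second sheet gives a gain in a packing, and that such gains can be summed, is the idea of \cite[Section 5]{HHM26}, which builds on Schul \cite{Sch07} and Azzam--Hyde \cite{AH22}. That tilted pieces have small projections is classical \cite{Mar61,Mat75}, and is used in \cite[Section 4]{HHM26}. The one-sided consequence of the BAUP with which we work is essentially the ``other unilateral weak geometric lemma'' of \cite{DS93}. The final count is of John--Nirenberg type, as in \cite[Part IV]{DS93}, and the counting of holes in Section \ref{s:converse} is standard. What is new is the stopping time in the plane $P$, which treats tilting and branching together and removes the need for a parametrization.

We also recover the sharper bilateral decomposition of \cite[Theorem 4.2]{HHM26}, which is the form used there for the parabolic Riesz transform. We do not revisit that application.

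\subsection{Structure of the paper}
Section \ref{s:prelims} contains the definitions and two elementary lemmas about planes. The first implication in \eqref{e:cycle} is proved in Section \ref{s:planes}, the second in Section \ref{s:graphs} and the fourth in Section \ref{s:converse}. The third and fifth are immediate from the definitions.

\section{Preliminaries}\label{s:prelims}

\subsection{Notation}
Put $m=n+2$. For $x=(X,t)\in\R^d\times\R$ let $\|x\|=\max\{|X|,|t|^{1/2}\}$. Distances, diameters, Hausdorff measure and the closed balls $B(x,r)$ refer to this norm. It is within a factor $2$ of the norm $|X|+|t|^{1/2}$ of \cite{HHM26}, and the choice does not affect any of the four properties. We write $AB(x,r)=B(x,Ar)$ and $\cN_h(F)=\{x:\dist(x,F)\le h\}$. Two sets $F,G$ are \emph{$h$-close in a ball $B$} if
\[
F\cap B\subseteq\cN_h(G)\quad\text{and}\quad G\cap B\subseteq\cN_h(F).
\]
Throughout, $E$ is parabolic Ahlfors $m$-regular. That is, $E$ is closed, and $\sigma=\mathcal H^m|_E$ satisfies
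\[
C_0^{-1}r^m\le\sigma(B(x,r))\le C_0r^m\qquad(x\in E,\ 0<r<\diam E).
\]

\subsection{Vertical planes}
By a \emph{plane} we always mean a vertical plane $V^0\times\R$, with $V^0\subseteq\R^d$ affine of dimension $n$. Let $\cP_0$ be the set of planes through the origin. For $P\in\cP_0$, the orthogonal projections $\pi_P$ and $\pi_P^\perp$ onto $P$ and $P^\perp\subseteq\R^d\times\{0\}$ are $1$-Lipschitz, and $\dist(y,x+P)=|\pi_P^\perp(y-x)|$.

The \emph{area} $|F|$ of a subset of a plane is its Lebesgue measure, normalized so that a ball of radius $r$ centered on the plane cuts out area $r^m$. Note that $|\pi_P(F)|\le\sigma(F)$ for $F\subseteq E$. A \emph{parabolic cube} $J$ in a plane is the product of a half-open cube of side $s$ and a half-open time interval of length $s^2$. It has center $c_J$ and diameter $\ell_J=\sqrt n\,s$, and it splits into $2^m$ \emph{children} of half the diameter.

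For $P,P'\in\cP_0$ the operator norm $\angle(P',P)$ of $\pi_{P'}-\pi_P$ equals $\sup\{|\pi_P^\perp v|:v\in P',\ \|v\|\le1\}$, since the dimensions agree. We use the same notation for translates. If $\angle(W,P)=b<1$, then $W$ is the graph of a time-independent affine map $P\to P^\perp$ whose \emph{slope} (the norm of its linear part) is $s=b/\sqrt{1-b^2}$. The part of $W$ above $F\subseteq P$ then has area at least $\sqrt{1+s^2}\,|F|$.

For $x\in E$ and $P\in\cP_0$ set
\[
\beta(x,r,P)=r^{-1}\sup\{|\pi_P^\perp(y-x)|:y\in E\cap B(x,r)\}.
\]
By the triangle inequality,
\begin{equation}\label{e:recenter}
\beta(y,s,P)\le \frac{2r}{s}\,\beta(x,r,P)\quad\text{if } y\in E \text{ and } B(y,s)\subseteq B(x,r).
\end{equation}

\begin{lemma}\label{l:tilt}
Let $W$ be a plane through $y\in E$ with $W\cap B(y,r)\subseteq\cN_{\ve r}(E)$, where $\ve\le1/2$. If $\beta(y,r,P)\le b$, then $\angle(W,P)\le2(b+\ve)$, and $E$ and $y+P$ are $3(b+\ve)r$-close in $B(y,r)$.
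\end{lemma}

\begin{proof}
Each $w\in W\cap B(y,r/2)$ is within $\ve r$ of $E\cap B(y,r)$, so $|\pi_P^\perp(w-y)|\le(b+\ve)r$. This bounds the angle. Projecting onto $W$, we see that each point of $(y+P)\cap B(y,r)$ is within $2(b+\ve)r$ of $W\cap B(y,r)$, hence within $3(b+\ve)r$ of $E$. The other inclusion is the hypothesis on $\beta$.
\end{proof}

The next lemma converts area into a packing by balls centered on $E$.

\begin{lemma}\label{l:pack}
For each $\gamma\in(0,1)$ there is $\tau=\tau(\gamma,n)\in(0,1)$ with the following property. Let $F$ be a bounded Borel subset of a plane $W$, let $h>0$, and suppose $W\cap\cN_h(F)\subseteq\cN_{\tau h}(E)$. Then $\cN_h(F)$ contains finitely many disjoint balls, centered on $E$, whose radii satisfy
\[
r_i\ge\tau h\quad\text{and}\quad\sum_i r_i^m\ge(1-\gamma)|F|.
\]
\end{lemma}

\begin{proof}
By the Vitali covering theorem for doubling measures \cite[Theorem 1.6]{Hei01}, a parabolic cube contains finitely many disjoint balls of its plane that fill a proportion $1-\gamma/2$ of it. Fix such a configuration. Tile $W$ by parabolic cubes of diameter $h/2$, and put a rescaled copy of it in each tile that meets $F$. The balls of $\R^{d+1}$ with the same centers and radii lie in $\cN_h(F)$. They are disjoint because their projections onto $W$ are, and their radii are at least $c(\gamma,n)h$. Move each center to a point of $E$ at distance at most $\tau h$, and decrease each radius by $\tau h$. Each new ball lies in the old one, and the conclusion holds if $\tau$ is small enough.
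\end{proof}

\subsection{Christ--David cubes and coronizations}
Fix any system $\cD=\bigcup_{k\in\mathbb Z}\cD_k$ of Christ--David cubes on $E$ \cite{Chr90}. We use only the following properties. Each $\cD_k$ is a Borel partition of $E$ refining $\cD_{k-1}$. Each $Q\in\cD_k$ has a size $\ell(Q)=C_1\rho^k$ and a center $x_Q\in E$ with
\[
E\cap B(x_Q,c_1\ell(Q))\subseteq Q\subseteq B_Q:=B(x_Q,\ell(Q)).
\]
Here $\rho,c_1\in(0,1)$. As usual, cubes are labelled by their generation, and $R\subseteq Q$ means that $R$ is $Q$ or a descendant of $Q$. Centers in one generation are $c_1\ell(Q)$-separated, so a ball of radius comparable to $\ell(Q)$ contains boundedly many of them.

A family $\cB\subseteq\cD$ is \emph{Carleson} if $\sum_{Q\in\cB,\,Q\subseteq Q_0}\ell(Q)^m\lesssim\ell(Q_0)^m$ for all $Q_0\in\cD$. A \emph{stopping-time region} is a family $S$ of subcubes of a top cube $Q(S)\in S$ which contains, with each $Q\ne Q(S)$, the parent and the siblings of $Q$. A \emph{coronization} $(\cB,\cF)$ is a partition of $\cD$ into a Carleson family $\cB$ and stopping-time regions $S\in\cF$ whose top cubes form a Carleson family.

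\subsection{The four conditions}
A \emph{$\Lip(1,1/2,\eta)$ graph} is a set $\{p+\psi(p):p\in P\}$, where $P\in\cP_0$ and $\psi\colon P\to P^\perp$ satisfies $|\psi(p)-\psi(q)|\le\eta\|p-q\|$.

\begin{definition}
The set $E$ has a \emph{corona decomposition} if for all $A\ge1$ and $\eta,\theta>0$ there are a coronization $(\cB,\cF)$ and $\Lip(1,1/2,\eta)$ graphs $\Gamma_S$ such that
\[
E\cap AB_Q\subseteq\cN_{\theta\ell(Q)}(\Gamma_S)\qquad(Q\in S\in\cF).
\]
It has a \emph{bilateral} one if $E$ and $\Gamma_S$ can moreover be taken $\theta\ell(Q)$-close in $AB_Q$.
\end{definition}

\begin{definition}
The \emph{BWGL} holds if for all $A\ge1$ and $\ve>0$ there is a Carleson family such that, for every cube $Q$ outside it, $E$ is $\ve\ell(Q)$-close in $AB_Q$ to a plane. The \emph{BAUP} is the same condition with a finite union of planes in place of a plane.
\end{definition}

In \cite{HHM26} these conditions are required for every system of cubes. We prove the equivalence for each system separately.

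\section{BAUP implies a corona decomposition by planes}\label{s:planes}

This section is devoted to the following statement.

\begin{proposition}\label{p:planes}
Suppose the \emph{BAUP} holds, and let $A\ge1$ and $\alpha\in(0,1)$. There are a coronization $(\cB,\cF)$ and planes $P_S\in\cP_0$ such that $E$ and $x_Q+P_S$ are $\alpha\ell(Q)$-close in $AB_Q$ whenever $Q\in S\in\cF$.
\end{proposition}

We fix the constants in the order
\begin{gather*}
K=\max\{A+2,\rho^{-1}\},\qquad \lambda=\frac{\alpha\rho}{2000K},\qquad \delta=c_n\lambda^2,\\
\gamma=\frac{(\lambda\delta)^m}{2m+2},\qquad \tau=\tau(\gamma,n),\qquad \ve=\frac{\tau\gamma^2}{20}.
\end{gather*}
Here $c_n>0$ is small and depends only on $n$, and $\tau$ comes from Lemma \ref{l:pack}. In particular $\lambda\le10^{-3}$, $\gamma\le\lambda\delta$ and $\ve\le\delta^2$. Implicit constants may depend on these parameters, on $d,C_0,c_1$, and on the packing constant supplied by the BAUP.

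\subsection{Bad cubes}
A ball $B(x,r)$ with $x\in E$ is \emph{good} if every $y\in E\cap B(x,r)$ lies on a plane $W$ with
\[
W\cap B(y,r)\subseteq\cN_{\ve r}(E).
\]
Fix $x_0\in E$. A cube $Q$ is \emph{bad} if it meets a ball centered on $E$ that is not good and has radius in $[\ell(Q),K\ell(Q)]$, or if $\dist(x_0,Q)\le\ell(Q)$. The second clause ensures that every cube has a bad strict ancestor, and that all cubes with $\ell(Q)\ge\diam E$ are bad.

\begin{lemma}\label{l:bad}
The bad cubes form a Carleson family.
\end{lemma}

\begin{proof}
The second clause applies to boundedly many cubes in each generation, and these form a Carleson family. By the BAUP, it remains to show that the first clause does not apply when $E$ is $h$-close in $5KB_Q$ to a finite union of planes, where $h=\ve\ell(Q)/2$.

Let $B(x,r)$ be centered on $E$ and meet $Q$, with $\ell(Q)\le r\le K\ell(Q)$. Any $y\in E\cap B(x,r)$ lies in $3KB_Q$, so it is within $h$ of some plane $V$ of the union. Let $W$ be the translate of $V$ through $y$. Each point of $W\cap B(y,r)$ is within $h$ of $V\cap5KB_Q$, hence within $2h\le\ve r$ of $E$. So $B(x,r)$ is good.
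\end{proof}

If $Q$ is not bad then $KB_Q$ is good, and we choose $P_Q\in\cP_0$ with
\[
(x_Q+P_Q)\cap KB_Q\subseteq\cN_{\ve K\ell(Q)}(E).
\]

\subsection{The stopping-time regions}
We define a family $\cM$ of \emph{stopping cubes}, working downwards from the bad cubes. Every bad cube is a stopping cube. For a cube $R$, take its smallest strict ancestor in $\cM$, and let $\Top(R)$ be the child of that ancestor containing $R$. If $R$ is not bad, then neither is $\Top(R)$, and we declare
\begin{equation}\label{e:stop}
R\in\cM\iff\beta\bigl(x_R,K\ell(R),P_{\Top(R)}\bigr)>250\lambda .
\end{equation}
The cubes with a given top will form one stopping-time region. The task is to show that $\cM$ is Carleson.

For $z\in E$ and $r>0$, list in decreasing order the cubes that contain $z$ and have size at most $r$, and end the list just before the first bad cube, if there is one. Let $T(z,r)\in[0,\infty]$ be the number of stopping cubes in the list, and put $T(z,0)=0$. This is a Borel function of $z$.

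\begin{lemma}\label{l:count}
Let $\Lambda=2/(\tau\gamma)$. There is a constant $N$ such that the following hold.
\begin{enumerate}
\item If $B(x,r)$ is not good, then $T(z,r)=0$ for all $z\in E\cap B(x,r)$.
\item Let $z\in E$, $P\in\cP_0$ and $0\le s\le r$. If $\beta(z,u,P)\le20\lambda$ whenever $\Lambda s<u\le r/\Lambda$, then $T(z,r)\le T(z,s)+N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the largest cube containing $z$ of size at most $r$ is bad, because $K\ge\rho^{-1}$.

For (2), consider the list defining $T(z,r)$. Its stopping cubes of size at most $s$ are counted by $T(z,s)$. Of the cubes $R$ of size greater than $s$, all but boundedly many satisfy $\Lambda s<2K\ell(R)\le r/\Lambda$. Those that do form an unbroken chain of cubes that are not bad, and by \eqref{e:recenter} they satisfy
\[
\beta(x_R,K\ell(R),P)\le80\lambda .
\]
We claim that this chain has at most one stopping cube. Otherwise it has a stopping cube $R$ for which $Q=\Top(R)$ is also in the chain. Lemma \ref{l:tilt} in $KB_Q$ gives $\angle(P_Q,P)\le162\lambda$. Hence $\beta(x_R,K\ell(R),P_Q)\le242\lambda$, contrary to \eqref{e:stop}.
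\end{proof}

\subsection{The main lemma}
The next lemma says that a ball either has a large subset with few stopping cubes, or can be replaced by smaller balls of greater total area at the cost of few stopping cubes.

\begin{lemma}\label{l:main}
There are constants $c,C>0$ such that every ball $B=B(x,r)$ with $x\in E$ and $r<\diam E$ contains a countable, possibly empty, family of disjoint balls $B_i=B(x_i,r_i)$, centered on $E$, for which
\begin{equation}\label{e:cost}
T(z,r)\le T(z,r_i)+N\qquad(z\in E\cap B_i)
\end{equation}
and
\begin{equation}\label{e:gain}
(1+c)r^m\le\sum_i r_i^m+C\sigma(Z),\qquad Z:=\{z\in E\cap B:T(z,r)\le N\}.
\end{equation}
\end{lemma}

\begin{proof}
We take $c=(\lambda\delta)^m/2$. If $B$ is not good, then $Z=E\cap B$ by Lemma \ref{l:count}(1), and the empty family works. So assume that $B$ is good, and normalize it to be $B(0,1)$. There is $P\in\cP_0$ with $P\cap B\subseteq\cN_\ve(E)$. Write $\pi=\pi_P$ and $\pi^\perp=\pi_P^\perp$.

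\medskip
\noindent\textbf{A tree of cubes in $P$.}
We construct a tree of parabolic cubes $J\subseteq P$, each with a point $x_J\in E$ such that
\begin{equation}\label{e:above}
\|\pi x_J-c_J\|\le\delta\ell_J .
\end{equation}
In particular $B(x_J,\delta\ell_J)\subseteq\pi^{-1}(J)$. Put $U_J=B(x_J,10\ell_J)$.

Tile $P$ by parabolic cubes of diameter $\delta$. The \emph{initial} cubes are the tiles that meet $B(0,1-20\delta)$. For each of them choose $x_J\in E$ within $\ve$ of $c_J$. Then \eqref{e:above} holds and $U_J\subseteq B(0,1-8\delta)$.

Call a cube $J$ of the tree
\begin{itemize}
\item \emph{rough} if $\beta(x_J,10\ell_J,P)>\lambda$;
\item \emph{lost} if it is not rough and $U_J$ is not good;
\item \emph{flat} otherwise.
\end{itemize}
Only flat cubes will be subdivided. They have the following property.
\begin{equation}\label{e:sheet}
\parbox{0.85\textwidth}{If $I$ is flat and $y\in E\cap B(x_I,7\ell_I)$, then $y$ lies on a plane $W_y$ which is a graph over $P$ of slope at most $40\lambda$, and which satisfies $W_y\cap\pi^{-1}(I)\subseteq\cN_{10\ve\ell_I}(E)$.}
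\end{equation}
Indeed, let $W_y$ be the plane given by the goodness of $U_I$. By \eqref{e:recenter} we have $\beta(y,2\ell_I,P)\le10\lambda$. Lemma \ref{l:tilt} in $B(y,2\ell_I)$ then gives $\angle(W_y,P)\le2(10\lambda+5\ve)\le30\lambda$, so the slope is at most $40\lambda$. The part of $W_y$ above $I$ is within $8(1+40\lambda)\ell_I\le10\ell_I$ of $y$, and \eqref{e:sheet} follows.

If $I$ is flat, add its children $J$ to the tree. Choose $x_J\in E$ within $10\ve\ell_I$ of the point of $W_{x_I}$ above $c_J$. Then \eqref{e:above} holds, and $\|x_J-x_I\|\le2\ell_I$, so that
\begin{equation}\label{e:nested}
U_J\subseteq B(x_I,7\ell_I)\subseteq U_I .
\end{equation}
This completes the construction.

Let $J$ be in the tree and $z\in E\cap U_J$. Every strict ancestor $I$ of $J$ in the tree is flat, and $z\in B(x_I,7\ell_I)$. So \eqref{e:recenter} gives $\beta(z,u,P)\le20\lambda$ for $\ell_I\le u\le2\ell_I$. Letting $I$ vary, we get
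\begin{equation}\label{e:flat}
\beta(z,u,P)\le20\lambda\qquad(2\ell_J\le u\le\delta).
\end{equation}
By Lemma \ref{l:count}(2) and the choice of $\Lambda$,
\begin{equation}\label{e:cheap}
T(z,1)\le T(z,s)+N\qquad(z\in E\cap U_J,\ \ \tau\gamma\ell_J\le s\le1).
\end{equation}

\medskip
\noindent\textbf{The case of a rough initial cube.}
If some initial cube is rough, there is $y\in E\cap B(0,1-8\delta)$ with $\dist(y,P)>9\lambda\delta$. Apply Lemma \ref{l:pack} with $F=P\cap B(0,1-\gamma)$ and $h=\gamma$. It gives balls in $B\cap\cN_\gamma(P)$. Add to them $B(y,\lambda\delta)$, which lies in $B$ and misses $\cN_\gamma(P)$. Then
\[
\sum_i r_i^m\ge(1-\gamma)^{m+1}+(\lambda\delta)^m\ge1+c .
\]
All the radii are at least $\tau\gamma$, so the hypothesis of Lemma \ref{l:count}(2) with $s=r_i$ is vacuous, and \eqref{e:cost} holds. This proves the lemma in this case. From now on we assume that no initial cube is rough.

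\medskip
\noindent\textbf{The gain above a rough cube.}
Let $J$ be rough. We claim that $U_J\cap\pi^{-1}(J)$ contains finitely many disjoint balls, centered on $E$, with
\begin{equation}\label{e:column}
r_i\ge\tau\gamma\ell_J\quad\text{and}\quad\sum_i r_i^m\ge\Bigl(1+\frac{\lambda^2}{20}\Bigr)|J| .
\end{equation}
The parent $I$ of $J$ is flat. Choose $y\in E\cap U_J$ with $|\pi^\perp(y-x_J)|>10\lambda\ell_J$. By \eqref{e:nested} we may apply \eqref{e:sheet} to both $x_J$ and $y$. Let the resulting planes be the graphs of $a_1$ and $a_2$ respectively. Since $I$ is flat, $|\pi^\perp(y-x_J)|\le20\lambda\ell_I=40\lambda\ell_J$. Also, for $p\in J$,
\begin{equation}\label{e:near}
\|p-\pi x_J\|\le\ell_J\quad\text{and}\quad\|p-\pi y\|\le11\ell_J .
\end{equation}
Thus $|a_k(p)-\pi^\perp x_J|\le480\lambda\ell_J\le\ell_J$ for $p\in J$ and $k=1,2$.

Put $h=\gamma\ell_J$, and let $F_k$ be the graph of $a_k$ over
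\[
J'=\{p\in J:\dist(p,P\setminus J)\ge2h\}.
\]
Then $|J'|\ge(1-C_n\gamma)|J|$ and $\cN_h(F_k)\subseteq U_J\cap\pi^{-1}(J)$. Since $10\ve\ell_I\le\tau h$, property \eqref{e:sheet} shows that Lemma \ref{l:pack} applies to $F_1$ and to $F_2$. There are two possibilities.
\begin{itemize}
\item Some $a_k$ has slope greater than $\lambda/2$. Then $|F_k|\ge(1+\lambda^2/10)|J'|$, and we use the balls packed along $F_k$.
\item Both slopes are at most $\lambda/2$. Then by \eqref{e:near}, for all $p,q\in J$,
\[
|a_1(p)-a_2(q)|\ge10\lambda\ell_J-\tfrac12\lambda\ell_J-\tfrac{11}{2}\lambda\ell_J=4\lambda\ell_J>2h .
\]
So $\cN_h(F_1)$ and $\cN_h(F_2)$ are disjoint. Since $|F_1|+|F_2|\ge2|J'|$, we use both families of balls.
\end{itemize}
Either way $\sum r_i^m\ge(1-\gamma)(1-C_n\gamma)(1+\lambda^2/10)|J|$. This gives \eqref{e:column} if $c_n$ is small.

Let $\{B_i\}$ consist of the balls obtained from all the rough cubes. They are disjoint, because distinct rough cubes are disjoint. They lie in $B$, and they satisfy \eqref{e:cost} by \eqref{e:cheap}.

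\medskip
\noindent\textbf{The rest of the plane.}
The union of the initial cubes is partitioned into the union $G$ of the rough cubes, the lost cubes, and the set $H$ of points that lie in infinitely many cubes of the tree.

Let $J$ be lost and $z\in E\cap U_J$. Then $T(z,10\ell_J)=0$ by Lemma \ref{l:count}(1), so $z\in Z$ by \eqref{e:cheap}. Therefore
\[
|J|\lesssim\sigma(B(x_J,\delta\ell_J))\le\sigma(Z\cap\pi^{-1}(J)).
\]
Next let $p\in H$. The nested balls $U_J$ with $p\in J$ shrink to a point $z\in E$ with $\pi z=p$. By \eqref{e:flat} and Lemma \ref{l:count}(2) with $s=0$, this point is in $Z$. Therefore $|H|\le\sigma(Z\cap\pi^{-1}(H))$.

The initial cubes have total area at least $(1-20\delta)^m$. Adding the estimates above, we get $(1-20\delta)^m\le|G|+C'\sigma(Z)$ for some constant $C'$. With \eqref{e:column}, this gives
\[
\sum_i r_i^m+2C'\sigma(Z)\ge\Bigl(1+\frac{\lambda^2}{20}\Bigr)(1-20\delta)^m\ge1+\frac{\lambda^2}{40}\ge1+c,
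\]
again provided that $c_n$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{p:planes}}
Upper regularity limits the number of times the gain in Lemma \ref{l:main} can be repeated.

\begin{lemma}\label{l:big}
There is a constant $N'$ such that, for every cube $R$ that is not bad, the set $F_R=\{z\in R:T(z,\ell(R))\le N'\}$ has $\sigma(F_R)\gtrsim\ell(R)^m$.
\end{lemma}

\begin{proof}
For $B=B(x,r)$ as in Lemma \ref{l:main}, put $Z_j(B)=\{z\in E\cap B:T(z,r)\le jN\}$. We claim that there are constants $M_j$ such that, for all these balls,
\begin{equation}\label{e:iterate}
(1+c)^jr^m\le C_0\,\sigma(B)+M_j\,\sigma(Z_j(B)).
\end{equation}
For $j=0$ this is lower regularity. Suppose it holds for $j$. Multiply \eqref{e:gain} by $(1+c)^j$ and apply \eqref{e:iterate} to each $B_i$:
\[
(1+c)^{j+1}r^m\le C_0\sum_i\sigma(B_i)+M_j\sum_i\sigma(Z_j(B_i))+C(1+c)^j\sigma(Z_1(B)).
\]
The $B_i$ are disjoint subsets of $B$, and $Z_j(B_i)\subseteq Z_{j+1}(B)$ by \eqref{e:cost}. So \eqref{e:iterate} holds for $j+1$ with $M_{j+1}=M_j+C(1+c)^j$.

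Fix $j$ with $(1+c)^j\ge C_0^2+1$. Since $\sigma(B)\le C_0r^m$, we get $\sigma(Z_j(B))\ge r^m/M_j$. Apply this to $B=B(x_R,c_1\ell(R))$. We have $E\cap B\subseteq R$, and $T(z,\ell(R))$ exceeds $T(z,c_1\ell(R))$ by at most a constant. The lemma follows.
\end{proof}

\begin{lemma}\label{l:carleson}
The family $\cM$ is Carleson.
\end{lemma}

\begin{proof}
Fix $Q_0\in\cD$, and let $\cM'$ be the family of stopping cubes in $Q_0$ that are not bad. For $z\in Q_0$, let $b(z)$ be the number of bad cubes $Q$ with $z\in Q\subseteq Q_0$. These divide the remaining subcubes of $Q_0$ containing $z$ into at most $b(z)+1$ runs of consecutive cubes. Each run has at most $N'$ cubes $R\in\cM'$ with $z\in F_R$, because for the largest such $R$ they are all counted by $T(z,\ell(R))\le N'$. By Lemmas \ref{l:big} and \ref{l:bad},
\[
\sum_{R\in\cM'}\ell(R)^m\lesssim\sum_{R\in\cM'}\sigma(F_R)\le N'\int_{Q_0}(b+1)\,d\sigma\lesssim\ell(Q_0)^m .
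\]
The other stopping cubes are bad, and are covered by Lemma \ref{l:bad}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:planes}]
As $Q$ ranges over the children of stopping cubes, the families $S(Q)=\{R:\Top(R)=Q\}$ are stopping-time regions that partition $\cD$. If $Q\in\cM$, then $S(Q)=\{Q\}$, and we put $Q$ in $\cB$. Otherwise we put $S=S(Q)$ in $\cF$ and set $P_S=P_Q$. By Lemma \ref{l:carleson}, $(\cB,\cF)$ is a coronization.

Let $R\in S\in\cF$. Let $R'$ be $R$ itself if $R=Q(S)$, and the parent of $R$ otherwise. Then $R'\in S\setminus\cM$, so $KB_{R'}$ is good and $\beta(x_{R'},K\ell(R'),P_S)\le250\lambda$. By Lemma \ref{l:tilt}, $E$ and $x_{R'}+P_S$ are $h$-close in $KB_{R'}\supseteq(A+1)B_R$, where
\[
h=753\lambda K\ell(R')\le\alpha\ell(R)/2 .
\]
In particular $x_R$ is within $h$ of $x_{R'}+P_S$. Hence $E$ and $x_R+P_S$ are $2h$-close in $AB_R$.
\end{proof}

\begin{remark}
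The BAUP entered only through Lemma \ref{l:bad}, for one value of $\ve$ that does not depend on $C_0$. The time variable played no special role. Deleting it and taking $m=n$ gives a proof of the Euclidean theorem of David and Semmes that the BAUP implies a corona decomposition.
\end{remark}

\section{From planes to Lipschitz graphs}\label{s:graphs}

In this section we prove that (4) implies (2) in Theorem \ref{t:main}, and then refine the graphs. Let $A\ge1$ and $\eta,\theta>0$ be given. Put $M=\max\{A,2/\rho\}$, let $\alpha\le1/4$ be small, and apply Proposition \ref{p:planes} with parameters $M$ and $\alpha$. Fix $S\in\cF$, and write $P=P_S$, $\pi=\pi_P$ and $\pi^\perp=\pi_P^\perp$.

For $Q\in S$ and $u\ge\ell(Q)$, let $Q^u$ be the largest cube of $S$ that contains $Q$ and has size at most $u$. Either $Q^u=Q(S)$ or $\ell(Q^u)>\rho u$. Consequently
\begin{equation}\label{e:ancestor}
\cN_u(Q)\cap AB_{Q(S)}\subseteq MB_{Q^u},
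\end{equation}
and the same inclusion holds in $P$ with $Q$ and the two balls replaced by their projections.

\subsection{The approximating graphs}

\begin{lemma}\label{l:graph}
Let $L=4\sqrt d\,\alpha$ and $\kappa=\alpha+(M+1)L$. There is an $L$-Lipschitz map $\psi\colon P\to P^\perp$ such that, for all $Q\in S$,
\begin{align}
|\pi^\perp x-\psi(\pi x)|&\le\kappa\ell(Q)&&(x\in E\cap MB_Q),\label{e:EtoG}\\
\dist(p+\psi(p),E)&\le\kappa\ell(Q)&&(p\in\pi(MB_Q)).\label{e:GtoE}
\end{align}
\end{lemma}

\begin{proof}
Let $Q,R\in S$ and $u=\|x_Q-x_R\|+\ell(R)$. By \eqref{e:ancestor} both centers lie in $MB_{R^u}$, so $|\pi^\perp(x_Q-x_R)|\le2\alpha u$. Since $\|v\|\le\|\pi v\|+|\pi^\perp v|$ and $2\alpha\le1/2$, it follows that
\begin{equation}\label{e:cone}
|\pi^\perp(x_Q-x_R)|\le4\alpha\bigl(\|\pi x_Q-\pi x_R\|+\ell(R)\bigr).
\end{equation}
Fix an orthonormal basis $(e_j)$ of $P^\perp$. We define the coordinates of $\psi$ by a variant of McShane's formula \cite{McS34}:
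\[
\psi_j(p)=\inf_{R\in S}\bigl\{x_R\cdot e_j+4\alpha\bigl(\|p-\pi x_R\|+\ell(R)\bigr)\bigr\}.
\]
By \eqref{e:cone}, $0\le\psi_j(\pi x_Q)-x_Q\cdot e_j\le4\alpha\ell(Q)$ for $Q\in S$. So $\psi_j$ is finite, and it is $4\alpha$-Lipschitz as an infimum of such functions. Hence $\psi$ is $L$-Lipschitz, and
\[
|\psi(p)-\pi^\perp x_Q|\le(M+1)L\,\ell(Q)\qquad(p\in\pi(MB_Q)).
\]
For these $p$, the point $p+\pi^\perp x_Q$ lies in $(x_Q+P)\cap MB_Q$. Both estimates now follow because $E$ and $x_Q+P$ are $\alpha\ell(Q)$-close in $MB_Q$.
\end{proof}

If $\alpha$ is so small that $L\le\eta$ and $\kappa\le\theta$, the graphs of these maps form a bilateral corona decomposition. Thus (4) implies (2).

\subsection{A refinement}
This subsection is not needed for Theorem \ref{t:main} as stated. It recovers the stronger form of (2) given in \cite[Theorem 4.2]{HHM26}. For $x\in\R^{d+1}$ and $p\in P$ define
\[
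d_S(x)=\inf_{Q\in S}\{\ell(Q)+\dist(x,Q)\},\qquad D_S(p)=\inf_{Q\in S}\{\ell(Q)+\dist(p,\pi Q)\}.
\]

\begin{proposition}
If $\alpha$ is small enough in terms of $M,\eta,\theta$ and $d$, there is an $\eta$-Lipschitz map $\tilde\psi\colon P\to P^\perp$, smooth where $D_S>0$, whose graph $\Gamma$ satisfies
\begin{align*}
\dist(x,\Gamma)&\le\theta d_S(x)&&(x\in E\cap AB_{Q(S)}),\\
\dist(p+\tilde\psi(p),E)&\le\theta D_S(p)&&(p\in\pi(AB_{Q(S)})),
\end{align*}
and for which $D_S\,(|\nabla_X^2\tilde\psi|+|\partial_t\tilde\psi|)\le\theta$ on $\{D_S>0\}$.
\end{proposition}

\begin{proof}
Let $x\in E\cap AB_{Q(S)}$ and $u>d_S(x)$. Choose $Q\in S$ with $\ell(Q)+\dist(x,Q)<u$. By \eqref{e:ancestor}, we may apply \eqref{e:EtoG} to $Q^u$. Letting $u$ decrease, and arguing in the same way with \eqref{e:GtoE}, we get
\begin{equation}\label{e:sharp}
|\pi^\perp x-\psi(\pi x)|\le\kappa d_S(x),\qquad\dist(p+\psi(p),E)\le\kappa D_S(p)
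\end{equation}
for $x$ and $p$ as in the statement.

It remains to smooth $\psi$. In the rest of the proof, implicit constants depend only on $d$. The function $D=D_S$ is $1$-Lipschitz. The maximal dyadic parabolic cubes $J\subseteq P$ with $20\ell_J\le\inf_JD$ partition $\{D>0\}$, and $D\sim\ell_J$ on $P\cap\cN_{\ell_J}(J)$. These neighborhoods therefore have bounded overlap. Take a Whitney partition of unity $(\varphi_J)$ on $\{D>0\}$ subordinate to them, with $|\nabla_X^k\varphi_J|\lesssim\ell_J^{-k}$ for $k=1,2$ and $|\partial_t\varphi_J|\lesssim\ell_J^{-2}$. Put $\tilde\psi=\sum_J\psi(c_J)\varphi_J$ on $\{D>0\}$, and $\tilde\psi=\psi$ elsewhere.

If $p\in\operatorname{supp}\varphi_J$, then $|\psi(c_J)-\psi(p)|\lesssim LD(p)$. Subtracting the constant $\psi(p)$ before differentiating at $p$, we obtain
\[
|\tilde\psi-\psi|\lesssim LD,\qquad|\nabla_X\tilde\psi|\lesssim L,\qquad|\nabla_X^2\tilde\psi|+|\partial_t\tilde\psi|\lesssim L/D .
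\]
These bounds imply $|\tilde\psi(p)-\tilde\psi(q)|\lesssim L\|p-q\|$. Indeed, if $\|p-q\|<D(p)/2$ we integrate the derivatives. Otherwise $D(p)+D(q)\le5\|p-q\|$, and we compare with $\psi$. Finally, since $D(\pi x)\le d_S(x)$, the estimates \eqref{e:sharp} hold for $\tilde\psi$ with $\kappa+CL$ in place of $\kappa$. Both $L$ and $\kappa$ tend to $0$ with $\alpha$.
\end{proof}

\section{Corona decompositions imply the BWGL}\label{s:converse}

\begin{proposition}\label{p:converse}
If $E$ has a corona decomposition, then the \emph{BWGL} holds.
\end{proposition}

\begin{proof}
Fix $A\ge1$ and $\ve\in(0,1)$. Take a corona decomposition with parameters $A$, $\eta=\ve/(10A)$ and $\theta=\ve/10$. For $S\in\cF$, let $S^*$ be the set of $Q\in S$ such that $E$ is not $\ve\ell(Q)$-close in $AB_Q$ to any plane. It suffices to prove that
\begin{equation}\label{e:holes}
\sum_{Q\in S^*,\ Q\subseteq R}\ell(Q)^m\lesssim\ell(R)^m\qquad(R\in S\in\cF).
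\end{equation}
Indeed, a subcube of $Q_0$ lies in $\cB$, in a region whose top is contained in $Q_0$, or in the region containing $Q_0$. We apply \eqref{e:holes} with $R=Q(S)$ in the second case and $R=Q_0$ in the third, and use that $\cB$ and the top cubes are Carleson.

Let $\Gamma=\Gamma_S$ be the graph of $\psi\colon P\to P^\perp$, and let $Q\in S^*$. Choose $z\in\Gamma$ within $\theta\ell(Q)$ of $x_Q$, and put $V=z+P$. Above $\pi_P(2AB_Q)$, corresponding points of $\Gamma$ and $V$ are at distance at most $3A\eta\ell(Q)=0.3\ve\ell(Q)$. It follows that
\[
E\cap AB_Q\subseteq\cN_{\ve\ell(Q)}(V)\quad\text{and}\quad V\cap AB_Q\subseteq\cN_{\ve\ell(Q)/2}(\Gamma\cap2AB_Q).
\]
Since $Q\in S^*$, there must be $w\in\Gamma\cap2AB_Q$ with $\dist(w,E)>\ve\ell(Q)/2$. Let $H_Q=P\cap B(\pi_Pw,\ve\ell(Q)/8)$. For $p\in H_Q$ we have $\|p+\psi(p)-w\|\le\ve\ell(Q)/4$, and so
\[
\ve\ell(Q)/4\le\dist(p+\psi(p),E)\le\|p+\psi(p)-x_Q\|\le3A\ell(Q).
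\]
Thus $p$ determines $\ell(Q)$ up to a bounded factor, and $x_Q$ up to a bounded multiple of $\ell(Q)$. The sets $H_Q$, $Q\in S^*$, therefore have bounded overlap. They have area $(\ve\ell(Q)/8)^m$, and they lie in $\pi_P(4AB_R)$ when $Q\subseteq R$. This proves \eqref{e:holes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:planes} and Lemma \ref{l:graph} show that (4) implies (2). Proposition \ref{p:converse} shows that (1) implies (3). By definition, (2) implies (1) and (3) implies (4).
\end{proof}

\end{document}
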